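# Failure of the classical gap theorems along subquadratic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda(n)$ be a real sequence whose first differences tend to infinity and whose second differences tend to zero, such as $n^c$ with $1<c<2$, and let $\Lambda=\{\pm\lfloor\lambda(n)\rfloor\}$. We prove that every $f\in L^1(\mathbb T)$ agrees, outside a set of measure $\varepsilon$, with a function $g$ that has spectrum in $\Lambda$ and satisfies
$$\|g\|_2\le C\varepsilon^{-1}\|f\|_1 .$$
In particular, a non-zero $L^2$ function with frequencies $\pm\lfloor n^{3/2}\rfloor$ can vanish outside a set of arbitrarily small measure.

We also construct singular measures with spectrum in $\Lambda$, and non-polynomial series $\sum a_nz^{\lfloor\lambda(n)\rfloor}$ in $H^2$ that are not cyclic for the backward shift. Hence the theorems of Meyer and of Aleksandrov on the squares become false when the exponent $2$ is replaced by any $c\in(1,2)$. The proofs place Besicovitch-type configurations inside the short arithmetic progressions that such sequences contain.

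**Contents.** 1. Introduction. 2. Superpositions of plane waves. 3. Square functions with prescribed values. 4. Correction along sequences in $\mathcal G$. 5. Singular measures and non-cyclic vectors. 6. Sharpness. Appendix A. Auxiliary results.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$, and write $|E|$ for the Lebesgue measure of a set $E$. The *spectrum* of a function or measure on $\mathbb T$ is the support of its Fourier transform. The following three classical results show how rigid a function with sparse spectrum is.

**Theorem 1.1** (Classical gap theorems). *Let $Q=\{n_1<n_2<\cdots\}\subset\mathbb N$ satisfy $\inf_k n_{k+1}/n_k>1$.*

(a) (Zygmund [22, Ch. V]) *An integrable function with spectrum in $Q\cup(-Q)$ that vanishes on a set of positive measure is zero.*

(b) (Rudin [20]) *A measure with spectrum in $Q\cup(-\mathbb N)$ is absolutely continuous.*

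(c) (Douglas, Shapiro and Shields [8]) *A function $F\in H^2$ with spectrum in $Q$ is either a polynomial or a cyclic vector for the backward shift $F\mapsto (F-F(0))/z$.*

Exponential growth is not necessary for these conclusions, and they have been extended in two directions. The first uses the equivalence of $L^p$ norms. Part (a) holds for $\Lambda(p)$ sets with $p>2$ (Mikheev [16]; see Nazarov [17] for quantitative results), and parts (b) and (c) hold for $\Lambda(1)$ sets [20, 1]. The second direction uses congruence obstructions.

**Theorem 1.2** (Meyer [15], Aleksandrov [2]). *Parts* (b) *and* (c) *of Theorem 1.1 hold for $Q=\{n^2:n\in\mathbb N\}$.*

Weaker conclusions need only $n_{k+1}-n_k\to\infty$. Under this condition, (a) holds with an interval in place of a set of positive measure. Wallen [21] showed that $\mu*\mu$ is absolutely continuous for every measure $\mu$ as in (b). Fabry's theorem forbids analytic continuation of $F$ across its circle of convergence, whereas (c) forbids a weaker kind of continuation, namely pseudocontinuation of bounded type [8]. This leaves the following problem.

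**Problem 1.3.** Does Theorem 1.1 hold for smooth sequences whose gaps tend to infinity? In particular, does it hold for $Q=\{\lfloor n^c\rfloor:n\in\mathbb N\}$ with $c>1$?

For $1<c<2$ neither direction helps. The sequence $\lfloor n^c\rfloor$ contains arbitrarily long arithmetic progressions, so it is not a $\Lambda(1)$ set, and it is equidistributed modulo every integer. We show that all three parts of Theorem 1.1 fail for every sequence in the following class.

**Definition 1.4.** For $\lambda\colon\mathbb N\to\mathbb R$ put $\Delta\lambda(n)=\lambda(n+1)-\lambda(n)$, and let
$$\mathcal G=\Big\{\lambda\colon\mathbb N\to\mathbb R:\ \lim_{n\to\infty}\Delta\lambda(n)=+\infty,\ \ \lim_{n\to\infty}\Delta^2\lambda(n)=0\Big\}.$$
Given $\lambda$ and $N\in\mathbb N$, we write
$$\Lambda^+=\{\lfloor\lambda(n)\rfloor:n\in\mathbb N\}\cap\mathbb N,\qquad \Lambda=\Lambda^+\cup(-\Lambda^+),\qquad \Lambda_N=\Lambda\setminus[-N,N].$$

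The class $\mathcal G$ contains $\alpha n^c$ for $\alpha>0$ and $1<c<2$, as well as $n\log n$ and $n^2/\log(n+1)$.

Our principal result is a correction theorem in the sense of Menshov.

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $\lambda\in\mathcal G$, $N\in\mathbb N$ and $\varepsilon\in(0,1)$. For every $f\in L^1(\mathbb T)$ there exists $g\in L^2(\mathbb T)$ with spectrum in $\Lambda_N$ such that*
$$|\{f\ne g\}|<\varepsilon,\qquad \|g\|_1\le C\|f\|_1,\qquad \|g\|_2\le C\varepsilon^{-1}\|f\|_1 .$$
*If $f$ is real, then $g$ can be taken real.*

Correcting the indicator of an arc of length $\varepsilon/2$ on a set of measure less than $\varepsilon/2$ shows that part (a) fails.

**Corollary B.** *Let $\lambda\in\mathcal G$ and $\varepsilon\in(0,1)$. There is a non-zero $g\in L^2(\mathbb T)$ with spectrum in $\Lambda$ that vanishes outside a set $S$ with $|S|<\varepsilon$. Equivalently, the exponentials $e(kx)$, $k\in\mathbb Z\setminus\Lambda$, are not complete in $L^2(S)$.*

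The next two theorems concern parts (b) and (c).

**Theorem C.** *Let $\lambda\in\mathcal G$, $N\in\mathbb N$ and $\varepsilon>0$. For every real $f\in L^1(\mathbb T)$ there is a real singular measure $\mu$ such that*
$$\|\mu\|\le\|f\|_1+\varepsilon\qquad\text{and}\qquad\widehat\mu(k)=\widehat f(k)\ \text{ for all }k\notin\Lambda_N .$$
*In particular, there is a non-zero singular measure with spectrum in $\Lambda$.*

**Theorem D.** *Let $\lambda\in\mathcal G$ and $N\in\mathbb N$. For every $F\in H^2$ there exist $G\in H^2$ with spectrum in $\Lambda_N$ and a singular inner function $\theta$ such that $F-G\perp\theta H^2$. In particular, there is a function in $H^2$ with spectrum in $\Lambda^+$ that is neither a polynomial nor cyclic for the backward shift.*

Thus $\mu*\mu$ cannot be replaced by $\mu$ in Wallen's theorem, even for $n_k=\lfloor k^{3/2}\rfloor$. Likewise, $n^2$ cannot be replaced by $\lfloor n^2/\log(n+1)\rfloor$ in Theorem 1.2.

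**Remark 1.5.** The earlier constructions closest to ours either require long intervals in the spectrum or build the spectrum along with the function.

Arutyunyan [3] proved Menshov's correction theorem with spectrum in any symmetric set containing arbitrarily long intervals. Further results for such sets are due to Nazarov and Olevskii [18] and to Kislyakov and Perstneva [13].

Kozma and Olevskii [14] designed spectra with large gaps, including small perturbations of $\{\pm n^2\}$, that represent every measurable function by an almost everywhere convergent series. These series are not required to be Fourier series. Bonami and Révész [6] concentrated the $L^p$ mass of polynomials with large gaps, again with frequencies of their own choosing.

Ohrysko [19] recently found sets that carry the spectrum of a singular measure although $\mu*\mu$ is absolutely continuous for every $\mu$ with spectrum in the set. The gaps of his subsets of $\mathbb Z$ do not tend to infinity.

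In our theorems the sequence is given in advance and its gaps tend to infinity.

**Remark 1.6.** The factor $\varepsilon^{-1}$ in Theorem A has the optimal order, and the condition $\Delta^2\lambda\to0$ cannot be weakened to $|\Delta^2\lambda|\le\eta$ for any $\eta>0$. Both facts are proved in Section 6. Our method says nothing about non-integer $c>2$, and we do not know whether $g$ in Corollary B can be bounded.

***Organization of the paper.*** Section 2 contains a geometric result about positive superpositions of plane waves. It is a version for densities of Falconer's theorem on sets with prescribed projections [9]. In Section 3 we use it to produce polynomials with spectrum in $\Lambda$ whose square function is essentially arbitrary, while their $L^2$ norms stay bounded. In Section 4 these polynomials drive a stopped random walk, which yields Theorem A. Theorems C and D are proved in Section 5, and Section 6 deals with sharpness. Three lemmas that do not involve $\Lambda$ are proved in Appendix A.

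## 2. Superpositions of plane waves

Throughout this section we work on $\mathbb R\times\mathbb T$. Convergence *in measure* means convergence in measure on $[-R,R]\times\mathbb T$ for every $R$. This mode of convergence is metrizable.

**Definition 2.1.** Let $\mathcal R$ be the set of all finite sums
$$\Phi(x,y)=\sum_{i=1}^M\phi_i(y+s_ix),\qquad s_i\in\mathbb R,\quad 0\le\phi_i\in C(\mathbb T),\quad \sum_{i=1}^M\int_{\mathbb T}\phi_i=1. \tag{2.1}$$
Let $\mathcal U$ be the set of measurable $u\colon\mathbb R\to[0,1]$ for which $(x,y)\mapsto u(x)$ is a limit in measure of elements of $\mathcal R$.

The set $\mathcal R$ is convex, and it is invariant under translations in $y$ and affine changes of $x$. The set $\mathcal U$ is convex, closed under convergence in measure, and contains the constant $1$. Every $\Phi\in\mathcal R$ satisfies
$$\int_{\mathbb T}\Phi(x,y)\,dy=1\qquad\text{for all }x. \tag{2.2}$$
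The following theorem says that any prescribed part of this mass can be pushed onto a set of small measure.

**Theorem 2.2.** *Every measurable function $u\colon\mathbb R\to[0,1]$ belongs to $\mathcal U$.*

### 2.1. Removing one interval

We begin with a variant of the binary construction of Besicovitch sets (see Keich [12]). The base is taken slightly larger than $2$, which keeps the overlaps bounded away from the interval where the compression occurs.

**Lemma 2.3.** *Let $\eta,R>0$ and $D=\{x\in[-R,R]:\operatorname{dist}(x,[0,1])\ge\eta\}$. There exist $K<\infty$ and $\Psi_1,\Psi_2,\ldots\in\mathcal R$ such that $\Psi_n\le K$ on $D\times\mathbb T$ for all $n$, and $\Psi_n\to0$ in measure on $[0,1]\times\mathbb T$.*

*Proof.* Fix $n$ and put $q=2\big(1+\frac1{\eta n}\big)$. Let $\psi\in C(\mathbb T)$ be a tent function of height $2^{n+1}$ over an arc of length $2^{-n}$, so that $\int\psi=1$. For $b\in\{0,1\}^n$ define
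$$\ell_b(x)=\sum_{i=1}^nb_iq^{-i}\Big(x-\frac in\Big),\qquad\text{and set}\qquad \Psi_n(x,y)=2^{-n}\sum_{b}\psi\big(y+\ell_b(x)\big).$$
Each $\ell_b$ is affine, so $\Psi_n\in\mathcal R$.

Let $x\in[0,1)$ and $j=\lfloor nx\rfloor$. Then
$$\sum_{i>j}q^{-i}\Big|x-\frac in\Big|\le\sum_{i>j}2^{-i}\,\frac{i-j}n\le\frac{2^{1-j}}n .$$
The numbers $\ell_b(x)$ therefore lie in $2^j$ intervals of length $2^{1-j}/n$, and
$$|\{y:\Psi_n(x,y)\ne0\}|\le2^j\Big(\frac{2^{1-j}}n+2^{-n}\Big)\le\frac2n+2^{-n(1-x)} .$$
Integrating in $x$ shows that $\Psi_n\to0$ in measure on $[0,1]\times\mathbb T$.

Now let $x\in D$ and put $t_i=q^{-i}|x-i/n|$. Since $|x-i/n|\ge\eta$, for $1\le i<n$ we have
$$\Big|x-\frac{i+1}n\Big|\le\Big(1+\frac1{\eta n}\Big)\Big|x-\frac in\Big|,\qquad\text{and so}\qquad t_{i+1}\le \frac{t_i}2 .$$
Summing the inequalities $t_k\le t_{k-1}-t_k$ gives $\sum_{i<k\le n}t_k\le t_i-t_n$. If $b$ and $b'$ first differ in position $i$, it follows that
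$$|\ell_b(x)-\ell_{b'}(x)|\ge t_i-\sum_{i<k\le n}t_k\ge t_n\ge\eta e^{-1/\eta}2^{-n}.$$
Also $|\ell_b(x)|\le R+1$. For each $y$, the set $\{t\in[-R-1,R+1]:\psi(y+t)\neq0\}$ is covered by at most $2R+4$ intervals of length $2^{-n}$. Each of these contains at most $1+\eta^{-1}e^{1/\eta}$ of the points $\ell_b(x)$. Hence we may take $K=2(2R+4)(1+\eta^{-1}e^{1/\eta})$. ∎

**Lemma 2.4.** *For every bounded interval $I$ we have $1_{\mathbb R\setminus I}\in\mathcal U$.*

*Proof.* By affine invariance we may assume that $I=[0,1]$. Fix $\eta,R>0$, and take $D$, $K$ and $\Psi_n$ from Lemma 2.3. Choose an integer $M\ge2RK/\eta$. Let $z_1,\dots,z_M$ be independent and uniformly distributed on $\mathbb T$, and put
$$\Phi_n(x,y)=\frac1M\sum_{m=1}^M\Psi_n(x,y+z_m).$$
Then $\Phi_n\in\mathcal R$. For $(x,y)\in D\times\mathbb T$ the summands are independent, have mean $1$ by (2.2), and have second moment at most $K$. So for each $n$ we can fix $z_1,\dots,z_M$ such that
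$$\int_D\int_{\mathbb T}|\Phi_n-1|^2\,dy\,dx\le\frac{2RK}M\le\eta .$$
Since $M$ does not depend on $n$, we still have $\Phi_n\to0$ in measure on $I\times\mathbb T$. The set $[-R,R]\setminus(I\cup D)$ has measure at most $2\eta$. As $\eta$ and $R$ are arbitrary, the lemma follows. ∎

### 2.2. Products

**Lemma 2.5.** *If $u,v\in\mathcal U$, then $uv\in\mathcal U$.*

*Proof.* Let $\Phi=\sum_i\phi_i(y+s_ix)$ and $\Psi=\sum_j\psi_j(y+t_jx)$ belong to $\mathcal R$. For $k\in\mathbb N$ put $\chi_{ij}(z)=\phi_i(z)\psi_j(kz)$ and
$$\Theta_k(x,y)=\sum_{i,j}\chi_{ij}\Big(y+\Big(s_i+\frac{t_j}k\Big)x\Big)=\sum_{i,j}\phi_i\Big(y+s_ix+\frac{t_jx}k\Big)\,\psi_j\big(k(y+s_ix)+t_jx\big).$$
By Lemma A.1, the total mass $m_k=\sum_{i,j}\int\chi_{ij}$ tends to $1$. Thus $\Theta_k/m_k\in\mathcal R$ for large $k$. By uniform continuity of the $\phi_i$,
$$\frac{\Theta_k(x,y)}{m_k}-\sum_i\phi_i(y+s_ix)\,\Psi\big(x,k(y+s_ix)\big)\longrightarrow0\qquad(k\to\infty) \tag{2.3}$$
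uniformly on compact sets.

Keep $\Phi$ fixed and let $\Psi$ run through a sequence $\Psi_n\in\mathcal R$ that converges in measure to $v$. Choose $k_n$ so large that the difference in (2.3) is at most $1/n$ in absolute value on $[-n,n]\times\mathbb T$.

The map $(x,y)\mapsto(x,k_n(y+s_ix))$ preserves Lebesgue measure and fixes $x$. Hence $\Psi_n(x,k_n(y+s_ix))\to v(x)$ in measure for each of the finitely many $i$. It follows that $\Phi(x,y)v(x)$ lies in the closure of $\mathcal R$. Letting $\Phi$ tend to $u$ gives $uv\in\mathcal U$. ∎

*Proof of Theorem 2.2.* By Lemmas 2.4 and 2.5, $\mathcal U$ contains the indicator of the complement of any finite union of bounded intervals. Being closed, it contains the indicator of every measurable set. Being convex, it contains $\frac1L\sum_{l=1}^L1_{\{u\ge l/L\}}$ for each $L\in\mathbb N$. These functions converge uniformly to $u$. ∎

## 3. Square functions with prescribed values

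In Sections 3–5 we fix $\lambda\in\mathcal G$. We write $\mathcal P_N$ for the space of real trigonometric polynomials with spectrum in $\Lambda_N$. The following statement is the main technical result of the paper.

**Theorem 3.1.** *Let $\sigma\colon\mathbb T\to[0,1]$ be measurable, let $\delta>0$ and let $N\in\mathbb N$. There exist $p_1,\dots,p_r\in\mathcal P_N$ such that $V=p_1^2+\dots+p_r^2$ satisfies*
$$\int_{\mathbb T}V\le9\qquad\text{and}\qquad\big\|\sqrt V-\sigma\big\|_1<\delta .$$

Since the gaps of $\Lambda$ tend to infinity, for large $N$ the mass of $V$ is spread almost evenly among arcs of any fixed length. Where $\sigma$ is small, this mass must therefore sit on a set of small measure. Theorem 2.2 lets us arrange that.

The combination of Besicovitch sets with square functions goes back to Fefferman [10]. Bourgain [7] used Besicovitch sets together with the approximate progressions in the sequence $\log n$ to study Dirichlet polynomials.

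### 3.1. Progressions with a prescribed difference

The next lemma is the only place where the hypothesis $\lambda\in\mathcal G$ is used. Finding windows on which a smooth sequence is close to a polynomial with prescribed coefficients is a technique from ergodic Ramsey theory; see Frantzikinakis and Wierdl [11] and Bergelson, Moreira and Richter [4]. We need only the linear case.

**Lemma 3.2.** *Let $H,N\in\mathbb N$. For every sufficiently large real $\omega$ there is $n\in\mathbb N$ such that $\lambda(n)>N+1$ and*
$$|\lambda(n+h)-\lambda(n)-h\omega|<\tfrac14\qquad(0\le h\le H).$$

*Proof.* Let $n=n(\omega)$ be the least index with $\Delta\lambda(n)\ge\omega$. As $\omega\to\infty$ we have $n\to\infty$ and $\lambda(n)\to\infty$. By minimality, $0\le\Delta\lambda(n)-\omega<\Delta^2\lambda(n-1)$ once $n\geq 2$. Since $\Delta^2\lambda\to0$, we get $\Delta\lambda(n+j)=\omega+o(1)$ for $0\le j<H$. Now sum over $j<h$. ∎

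### 3.2. Proof of Theorem 3.1

*Step 1: the cutoff.* Fix a Schwartz function $\varphi(x)=\int\widehat\varphi(\xi)e(\xi x)\,d\xi$ with
$$\operatorname{supp}\widehat\varphi\subset[-\tfrac34,-\tfrac14],\qquad0\le\widehat\varphi\le3,\qquad\int\widehat\varphi=\sqrt2 .$$
For $x\in J=[-\frac12,\frac12)$ we have
$$|\varphi(x)|\ge\int\widehat\varphi(\xi)\cos\big(2\pi(\xi+\tfrac12)x\big)\,d\xi\ge\sqrt2\cos\tfrac\pi4=1 .$$
Define $u=\sigma^2/|\varphi|^2$ on $J$ and $u=0$ on $\mathbb R\setminus J$. Then $0\le u\le1$.

*Step 2: the plane waves.* By Theorem 2.2 there are $\Phi_n\in\mathcal R$ converging to $u$ in measure. With respect to the finite measure $|\varphi(x)|\,dx\,dy$, the functions $\sqrt{\Phi_n}$ converge in measure to $\sqrt u$, and they are bounded in $L^2$ by (2.2). Hence they converge in $L^1$. So there is $\Phi$ of the form (2.1) such that
$$\int_{\mathbb R}\int_{\mathbb T}A(x,y)\,dy\,dx<\delta,\qquad\text{where}\quad A(x,y)=|\varphi(x)|\,\Big|\sqrt{\Phi(x,y)}-\sqrt{u(x)}\Big|. \tag{3.1}$$
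Approximate each $\sqrt{\phi_i}$ uniformly by a trigonometric polynomial, renormalize, and multiply by a character. By the triangle inequality in $\mathbb C^M$, this changes $\sqrt\Phi$ by a uniformly small amount. We may thus assume that (3.1) holds with
$$\phi_i=|F_i|^2,\qquad F_i(y)=\sum_{h=0}^Hc_{ih}e(hy),\qquad\sum_{i,h}|c_{ih}|^2=1 .$$

*Step 3: the polynomials.* Let $\omega$ be so large that $\omega+s_i>1$ for all $i$ and Lemma 3.2 applies to each $\omega+s_i$. Let $n_i$ be the index it provides, and put $\xi_{ih}=\lambda(n_i)+h(\omega+s_i)$. Define
$$Q_i(x)=\sum_{h=0}^Hc_{ih}e(\xi_{ih}x),\qquad B_i(x)=\sum_{m\in\mathbb Z}\varphi(x+m)Q_i(x+m).$$
The function $B_i$ is $1$-periodic, with Fourier coefficients
$$\widehat B_i(k)=\sum_{h=0}^Hc_{ih}\,\widehat\varphi(k-\xi_{ih}).$$
If the $h$-th term is non-zero, then $\xi_{ih}-k\in[\frac14,\frac34]$. Since $|\lambda(n_i+h)-\xi_{ih}|<\frac14$, this forces $k=\lfloor\lambda(n_i+h)\rfloor$. It also gives $k\ge\lambda(n_i)-\frac34>N$. Therefore $\operatorname{Re}B_i$ and $\operatorname{Im}B_i$ belong to $\mathcal P_N$. We take these $2M$ polynomials as $p_1,\dots,p_r$, so that $V=\sum_i|B_i|^2$.

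For fixed $i$ the numbers $\xi_{ih}$ are more than $1$ apart. So each $k$ is paired with at most one $h$, and each $h$ with at most one $k$. Parseval's identity gives $\int V\le9\sum_{i,h}|c_{ih}|^2=9$.

*Step 4: the square function.* Since $|Q_i(x)|=|F_i(\omega x+s_ix)|$, we have $\sum_i|Q_i(x)|^2=\Phi(x,\omega x)$. For $x\in J$, the triangle inequality in $\mathbb C^M$ yields
$$\Big|\sqrt{V(x)}-|\varphi(x)|\sqrt{\Phi(x,\omega x)}\Big|\le\sum_{m\ne0}|\varphi(x+m)|\sqrt{\Phi\big(x+m,\omega(x+m)\big)} .$$
Moreover $\sigma(x)=|\varphi(x)|\sqrt{u(x)}$, and $u(x+m)=0$ for $m\neq0$. Hence
$$\big|\sqrt{V(x)}-\sigma(x)\big|\le\sum_{m\in\mathbb Z}A\big(x+m,\omega(x+m)\big).$$
Integrating over $J$ gives $\|\sqrt V-\sigma\|_1\le\int_{\mathbb R}A(x,\omega x)\,dx$. The function $A$ does not depend on $\omega$, is continuous in $y$, and is bounded by a multiple of $|\varphi(x)|$. By Lemma A.1 and (3.1), the last integral is less than $\delta$ when $\omega$ is large. ∎

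## 4. Correction along sequences in $\mathcal G$

This section is devoted to Theorem A.

***Outline of the proof.*** A Gaussian combination of the polynomials in Theorem 3.1 is, at each point $x$, a normal variable of variance $V(x)$. We can therefore run a small-step random walk at all points at once, started from $f(x)$, and switch it off at each point as soon as it crosses zero there. After time $T$ the walk has stopped near zero outside a set of measure about $\|f\|_1/\sqrt T$, and the total cost in $L^2$ is $O(\sqrt T)$. An iteration then removes the small remaining error.

Driving a function to zero by adding oscillations of mean zero is the mechanism of Riesz products, and it is used for related purposes in [14] and [18].

### 4.1. The stopped walk

**Proposition 4.1.** *Let $f\in L^1(\mathbb T)$ be real with $\|f\|_1=1$, let $T,\eta>0$, and let $N\in\mathbb N$. There exist a random polynomial $P\in\mathcal P_N$ and a random set $E\subset\mathbb T$ such that*
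$$\mathbb E\,|E|\le T^{-1/2},\qquad\mathbb E\int_{\mathbb T\setminus E}|f-P|\le\eta,\qquad\mathbb E\|f-P\|_1\le1+\eta,\qquad\mathbb E\|P\|_2^2\le9T .$$

*Proof.* Take $f$ to be Borel and finite everywhere. Let $\kappa_n$ and $\pi_n$ be as in Lemma A.2. By that lemma and bounded convergence, we can fix $n$ such that
$$\kappa_n\le\eta/4\qquad\text{and}\qquad\int_{\mathbb T}\pi_n(f(x))\,dx\le T^{-1/2}. \tag{4.1}$$
Put $\tau=\sqrt{T/n}$ and $\gamma=\eta/(2n\tau)$.

By Theorem 3.1 and the separability of $L^1(\mathbb T)$, there are finite families $(p_i^{(k)})_{i\ge1}$ in $\mathcal P_N$, indexed by $k\in\mathbb N$, with the following properties. Each $V^{(k)}=\sum_i(p_i^{(k)})^2$ has integral at most $9$. For every measurable $S\subset\mathbb T$ there is $k$ with
$$\big\|\sqrt{V^{(k)}}-1_S\big\|_1<\gamma.$$
Let $k(S)$ be the least such $k$.

Let $\zeta_{j,i}$, for $1\le j\le n$ and $i\ge0$, be independent standard normal variables. Let $\mathcal B_j$ be the $\sigma$-algebra generated by those with first index at most $j$. Starting from $X_0=f$, define recursively
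$$E_{j-1}=\{x:f(x)X_{j-1}(x)>0\},\qquad k_j=k(E_{j-1}),\qquad Y_j=\sum_{i\ge1}\zeta_{j,i}\,p_i^{(k_j)},$$
$$Z_j=Y_j\big/\sqrt{V^{(k_j)}},\qquad X_j=X_{j-1}+\tau1_{E_{j-1}}Z_j .$$
At points where $V^{(k_j)}$ vanishes, we set $Z_j=\zeta_{j,0}$. All these functions are jointly measurable in $x$ and the random data, and $k_j$ is $\mathcal B_{j-1}$-measurable. Finally, put
$$P=-\tau\sum_{j=1}^nY_j\in\mathcal P_N,\qquad E=\{x:f(x)X_n(x)>0\}.$$

Fix $x$. The variable $Z_j(x)$ is $\mathcal B_j$-measurable, and conditionally on $\mathcal B_{j-1}$ it is standard normal. Thus $Z_1(x),\dots,Z_n(x)$ are independent standard normal variables, and $(X_j(x))_j$ is the walk of Lemma A.2 started at $f(x)$. Integrating the conclusions of that lemma over $x$ and using (4.1), we get
$$\mathbb E\,|E|\le T^{-1/2},\qquad\mathbb E\int_{\mathbb T\setminus E}|X_n|\le\frac\eta4,\qquad\mathbb E\|X_n\|_1\le1+\frac\eta2 .$$
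Furthermore,
$$f-P-X_n=\tau\sum_{j=1}^n\Big(\sqrt{V^{(k_j)}}-1_{E_{j-1}}\Big)Z_j .$$
Conditioning the $j$-th term on $\mathcal B_{j-1}$ shows that $\mathbb E\|f-P-X_n\|_1\le n\tau\gamma=\eta/2$. This proves the first three estimates.

The $Y_j$ are martingale differences with values in $L^2(\mathbb T)$, and $\mathbb E\|Y_j\|_2^2=\mathbb E\int V^{(k_j)}\le9$. Hence $\mathbb E\|P\|_2^2\le9n\tau^2=9T$. ∎

**Corollary 4.2.** *Let $f\in L^1(\mathbb T)$ be real, let $\varepsilon,\delta>0$, and let $N\in\mathbb N$. There exist $P\in\mathcal P_N$ and $E\subset\mathbb T$ with*
$$|E|<\varepsilon\qquad\text{and}\qquad\int_{\mathbb T\setminus E}|f-P|<\delta . \tag{4.2}$$
*In addition, we may require either one of the following:*

(i) $\|P\|_1\le7\|f\|_1$ *and* $\|P\|_2\le70\,\varepsilon^{-1}\|f\|_1$;

(ii) $\|f-P\|_1<\|f\|_1+\delta$.

*Proof.* We may assume that $\|f\|_1=1$ and $\delta<1$.

For (i), apply Proposition 4.1 with $\sqrt T=10/\varepsilon$ and $\eta=\delta/10$. By Markov's inequality, with probability at least $1/5$ none of the four random quantities exceeds five times the bound on its mean. Such an outcome satisfies (4.2) and (i).

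For (ii), Markov's inequality shows that (4.2) or (ii) fails with probability at most
$$\frac1{\varepsilon\sqrt T}+\frac\eta\delta+\frac{1+\eta}{1+\delta}.$$
This is less than $1$ when $T$ is large and $\eta$ is small. ∎

### 4.2. Proof of Theorem A

Treating real and imaginary parts separately, each with $\varepsilon/2$, we may assume that $f$ is real. We may also assume that $\|f\|_1=1$.

Set $f_0=f$. Given a real $f_j$ with $\|f_j\|_1\le4^{-j}$, Corollary 4.2(i) provides $P_j\in\mathcal P_N$ and $E_j\subset\mathbb T$ such that
$$|E_j|<\varepsilon2^{-j-1},\qquad\|P_j\|_1\le7\cdot4^{-j},\qquad\|P_j\|_2\le140\,\varepsilon^{-1}2^{-j},$$
and such that $f_{j+1}=(f_j-P_j)1_{\mathbb T\setminus E_j}$ satisfies $\|f_{j+1}\|_1\le4^{-j-1}$.

The series $g=\sum_{j\ge0}P_j$ converges in $L^2$ to a real function with spectrum in $\Lambda_N$. It satisfies $\|g\|_1\le10$ and $\|g\|_2\le280/\varepsilon$. The set $\bigcup_jE_j$ has measure less than $\varepsilon$, and outside it we have $f-\sum_{j<m}P_j=f_m$ for every $m$. Since $\|f_m\|_1\to0$, we conclude that $f=g$ almost everywhere outside this set. ∎

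## 5. Singular measures and non-cyclic vectors

We now turn to parts (b) and (c) of Theorem 1.1.

### 5.1. Proof of Theorem C

Put $f_0=f$ and $N_0=N$. Given $f_{j-1}$ and $N_{j-1}$, use Corollary 4.2(ii) to find $P_j\in\mathcal P_{2N_{j-1}}$ and $E_j\subset\mathbb T$ such that $f_j=f_{j-1}-P_j$ satisfies
$$|E_j|<2^{-j},\qquad\int_{\mathbb T\setminus E_j}|f_j|<\varepsilon2^{-j},\qquad\|f_j\|_1<\|f_{j-1}\|_1+\varepsilon2^{-j}.$$
Then choose an integer $N_j>\max(2N_{j-1},\deg P_j)$.

We have $\|f_j\|_1\le\|f\|_1+\varepsilon$, and each Fourier coefficient of $f_j$ is eventually constant in $j$. So $f_j\,dx$ converges weak\* to a real measure $\mu$ with $\|\mu\|\le\|f\|_1+\varepsilon$. The measure $\nu=f\,dx-\mu$ has Fourier series $\sum_jP_j$. In particular $\widehat\mu=\widehat f$ off $\Lambda_N$.

It remains to show that $\mu$ is singular. Let $K_L$ be the Fejér kernel, with $\widehat K_L(k)=(1-|k|/L)_+$, and let $W_L=2K_{2L}-K_L$. Then $\widehat W_L(k)=1$ for $|k|\le L$ and $\widehat W_L(k)=0$ for $|k|\ge2L$. Consequently
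$$\nu*W_{N_j}=P_1+\dots+P_j=f-f_j ,$$
and this tends to $f$ in measure.

The Fejér means of any finite measure converge almost everywhere to the density of its absolutely continuous part [22, Ch. III, §8]. The same is then true of $\nu*W_L$. Hence the absolutely continuous part of $\nu$ is $f\,dx$, and $\mu$ is singular.

For the last assertion, take $k\in\Lambda^+$, $f(x)=\cos2\pi kx$ and $N=k$. Then $\mu$ has spectrum in $\Lambda$ and $\widehat\mu(k)=\frac12$. ∎

### 5.2. Proof of Theorem D

We identify $H^2$ with a subspace of $L^2(\mathbb T)$ through $z=e(x)$. For an inner function $\theta$, consider the closed subspace
$$\mathcal M_\theta=\overline\theta\,zH^2\subset L^2(\mathbb T).$$
It contains $zH^2$, and $\mathcal M_\theta\subset\mathcal M_{\theta'}$ whenever $\theta$ divides $\theta'$. A function $U\in H^2$ is orthogonal to $\theta H^2$ exactly when $\overline U\in\mathcal M_\theta$.

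Assume that $\|F\|_2\le1$ and put $w_0=\overline F$. Suppose that $w_{j-1}$ has been defined and $\|w_{j-1}\|_2\le4^{1-j}$. Theorem A gives $g_j$ with spectrum in $\Lambda_N$ such that $w_{j-1}-g_j$ vanishes off a set $E_j$ with $|E_j|<2^{-j}$, and
$$\|g_j\|_2\le C\,2^{2-j},\qquad\|w_{j-1}-g_j\|_2\le(C+1)2^{2-j}.$$
Apply Lemma A.3 to $w_{j-1}-g_j$ with $t=t_j=\log\big((C+1)2^{j+3}\big)$ and $\eta=4^{-j}/2$. We obtain a singular inner function $\theta_j$, whose measure has mass $t_j|E_j|$, and a decomposition
$$w_{j-1}=g_j+h_j+w_j,\qquad h_j\in\mathcal M_{\theta_j},\qquad\|w_j\|_2\le4^{-j}.$$

Since $\sum_jt_j2^{-j}<\infty$, the measures of the $\theta_j$ add up to a finite singular measure. The corresponding singular inner function $\theta$ is divisible by every $\theta_j$, so $h_j\in\mathcal M_\theta$ for all $j$. The series $g=\sum_jg_j$ converges in $L^2$, and
$$\overline F-g=\lim_{m\to\infty}(h_1+\dots+h_m)\in\mathcal M_\theta .$$
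Write $g=g^++\overline G$ with $g^+,G\in zH^2$. Then $G$ has spectrum in $\Lambda_N$. As $g^+\in\mathcal M_\theta$, we get $\overline{F-G}\in\mathcal M_\theta$, that is, $F-G\perp\theta H^2$.

For the last assertion, take $k\in\Lambda^+$, $F=z^k$ and $N=k$. Then $U=F-G$ is non-zero and has spectrum in $\Lambda^+$. It lies in $H^2\ominus\theta H^2$, a proper closed subspace invariant under the backward shift, so it is not cyclic. If $U$ were a polynomial of degree $m$, then $\langle\theta z^m,U\rangle=\theta(0)\overline{\widehat U(m)}\neq0$, which is impossible. ∎

## 6. Sharpness

We verify the two claims made in Remark 1.6.

**Proposition 6.1.** *Let $\lambda\in\mathcal G$, let $L\ge2$ be an integer, and let $\varepsilon=1/(2L)$. There exist $N\in\mathbb N$ and $f$ with $\|f\|_1=1$ such that every $g\in L^2(\mathbb T)$ with spectrum in $\Lambda_N$ and $|\{f\ne g\}|<\varepsilon$ satisfies $\|g\|_2\ge1/(5\varepsilon)$.*

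*Proof.* Choose $N$ so that distinct elements of $\Lambda_N$ differ by at least $L$. Then $\int|g|^2K_L=\|g\|_2^2$.

Let $I=[-\varepsilon,\varepsilon]$ and $f=L\,1_I$. On $I$ we have $K_L\ge4L/\pi^2$, and $g=L$ on a subset of $I$ of measure at least $\varepsilon$. Therefore
$$\|g\|_2^2\ge\frac{4L^3\varepsilon}{\pi^2}=\frac1{2\pi^2\varepsilon^2}\ge\frac1{25\varepsilon^2}.\qquad∎$$

**Proposition 6.2.** *For every $q\in\mathbb N$, the conclusions of Theorems A, C and D fail for $\lambda(n)=n^2/q$, which has $\Delta^2\lambda=2/q$.*

*Proof.* Choose distinct odd primes $p_{s,j}$ not dividing $q$, for $s\in\{\pm1\}$ and $0\le j<q$, and let $m$ be their product. By the Chinese remainder theorem there is $r\in\mathbb N$ such that $sqr+j$ is a quadratic non-residue modulo $p_{s,j}$ for all $s$ and $j$. If $\lfloor n^2/q\rfloor\equiv sr\pmod m$, then $n^2\equiv sqr+j\pmod m$ for some $j$, which is impossible. So $\Lambda$ is disjoint from $r+m\mathbb Z$.

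The projection onto the frequencies in $r+m\mathbb Z$ is
$$\Pi_rg=\frac1m\sum_{a=0}^{m-1}e(-ra/m)\,g(\,\cdot+a/m).$$
It annihilates every function or measure with spectrum in $\Lambda$.

If $g(x)=e(rx)$ off a set of measure less than $1/m$, then $\Pi_rg(x)=e(rx)$ on a set of positive measure. So $g$ cannot have spectrum in $\Lambda$, and Theorem A fails.

If $\mu$ were as in Theorem C for $f(x)=\cos2\pi rx$, then the singular measure $\Pi_r\mu$ would equal the non-zero polynomial $\Pi_rf$.

Finally, suppose that $z^r-G\perp\theta H^2$ as in Theorem D. Then $z^r=\Pi_r(z^r-G)$ is orthogonal to $\theta'H^2$, where $\theta'$ is the product of the $m$ rotates of $\theta$. This contradicts $\langle\theta'z^r,z^r\rangle=\theta'(0)\ne0$. ∎

## Appendix A. Auxiliary results

The first lemma is a standard form of Fejér's lemma.

**Lemma A.1.** *Let $A\colon\mathbb R\times\mathbb T\to\mathbb C$ be measurable in $x$ and continuous in $y$, with $\int\sup_y|A(x,y)|\,dx<\infty$. Then*
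$$\lim_{\omega\to\infty}\int_{\mathbb R}A(x,\omega x)\,dx=\int_{\mathbb R}\int_{\mathbb T}A(x,y)\,dy\,dx .$$

*Proof.* For $A(x,y)=a(x)e(hy)$ with $a\in L^1(\mathbb R)$ and $h\in\mathbb Z$, this follows from the Riemann–Lebesgue lemma. So it holds for the Fejér means $A_L$ of $A$ in the variable $y$. By dominated convergence, $\int\sup_y|A-A_L|\,dx\to0$, and the general case follows. ∎

**Lemma A.2.** *Let $T>0$, $n\in\mathbb N$, $\tau=\sqrt{T/n}$ and $\kappa_n=\tau(3n)^{1/4}$, so that $\kappa_n\to0$ as $n\to\infty$. Let $Z_1,\dots,Z_n$ be independent standard normal variables. For $r\in\mathbb R$ define*
$$X_0=r,\qquad X_j=X_{j-1}+\tau1_{\{rX_{j-1}>0\}}Z_j,\qquad\pi_n(r)=\mathbb P(rX_n>0).$$
*Then*
$$\mathbb E\big(|X_n|1_{\{rX_n\le0\}}\big)\le\kappa_n,\qquad\mathbb E|X_n|\le|r|+2\kappa_n,\qquad\lim_{n\to\infty}\pi_n(r)\le|r|\sqrt{\frac2{\pi T}} .$$

*Proof.* The case $r=0$ is trivial, and by symmetry we may take $r>0$. The walk stops at its first non-positive value, so its negative part satisfies $X_n^-\le\tau\max_j|Z_j|$. Since $\mathbb E\max_j|Z_j|\le(\sum_j\mathbb EZ_j^4)^{1/4}=(3n)^{1/4}$, the first bound follows. The second follows from $\mathbb EX_n=r$ and $|X_n|=X_n+2X_n^-$.

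Finally, $\pi_n(r)$ is the probability that $\tau(Z_1+\dots+Z_j)>-r$ for all $j\le n$. Let $B$ be a standard Brownian motion. By Donsker's theorem and the reflection principle [5], this probability converges to
$$\mathbb P\Big(\min_{t\le T}B_t>-r\Big)=\mathbb P(|B_T|<r)\le r\sqrt{\frac2{\pi T}} .\qquad∎$$

**Lemma A.3.** *Let $w\in L^2(\mathbb T)$ vanish outside a measurable set $E$, and let $t,\eta>0$. There is a singular inner function $\theta$, whose measure has mass $t|E|$, such that*
$$\operatorname{dist}_{L^2}(w,\overline\theta\,zH^2)\le e^{-t}\|w\|_2+\eta .$$

*Proof.* For a finite positive measure $\rho$ on $\mathbb T$ write
$$S_\rho(z)=\exp\Big(-\int_{\mathbb T}\frac{e(x)+z}{e(x)-z}\,d\rho(x)\Big),\qquad|z|<1 .$$
Let $b=S_{t1_Edx}$. Then $|b|\le1$, and $|b|=e^{-t}$ almost everywhere on $E$. Choose finitely supported positive measures $\rho_n$ of mass $t|E|$ that converge weak\* to $t1_E\,dx$. The singular inner functions $\theta_n=S_{\rho_n}$ converge to $b$ boundedly and pointwise in the disc, so their Taylor coefficients converge to those of $b$.

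Let $\Pi$ be the orthogonal projection of $L^2(\mathbb T)$ onto the frequencies $k\le0$. If $p$ is a trigonometric polynomial, then $\Pi((\theta_n-b)p)$ involves only a fixed finite set of Taylor coefficients of $\theta_n-b$, and hence tends to $0$ in norm. Since $\|\theta_n-b\|_\infty\le2$, the same holds with any element of $L^2$ in place of $p$. Therefore
$$\operatorname{dist}(w,\overline{\theta_n}\,zH^2)=\|\Pi(\theta_nw)\|_2\longrightarrow\|\Pi(bw)\|_2\le e^{-t}\|w\|_2 .$$
Take $\theta=\theta_n$ with $n$ large. ∎
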